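\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{On Groups Whose Subgroups Have Bounded Index\\ in Their Normal Closures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a group $n$-Dedekindian if each of its subgroups has index at most $n$ in its normal closure. By a theorem of B.~H.~Neumann, such a group has a finite derived subgroup. We prove that the largest possible order of this derived subgroup is $n^{\Theta(\log\log\log n)}$, and that finite $p$-groups of class $2$ attain this rate. In particular, Neumann's theorem has no polynomial bound. We deduce bounds of optimal order for groups in which only the non-abelian subgroups are restricted. These are quantitative counterparts of the theorems of An and Zhang on metahamiltonian $p$-groups.

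\medskip
\noindent{\bf Keywords} Dedekindian groups, metahamiltonian groups, normal closure, derived subgroup

\noindent{\it 2020 Mathematics subject classification:} 20D15, 20F24.
\end{abstract}

\baselineskip=16pt

\section{Introduction}

Let $n$ be a positive integer. We say that a group $G$ is {\it $n$-Dedekindian} if $|H^G:H|\le n$ for every subgroup $H$, where $H^G$ is the normal closure of $H$. The groups with $n=1$ were determined by Dedekind \cite{Ded} in 1897 and by Baer \cite{Baer} in 1933. They satisfy $|G'|\le 2$. In 1955, B.~H.~Neumann \cite{Neu} obtained the following extension.

\begin{thm}\label{Neumann}
Every subgroup of a group $G$ has finite index in its normal closure if and only if $G'$ is finite.
\end{thm}

Since $H^G\le HG'$, a group with $|G'|\le n$ is $n$-Dedekindian. The quantitative problem is the converse one: to find the largest order $f(n)$ of the derived subgroup of an $n$-Dedekindian group. In 1961, Macdonald \cite{Mac} proved that $f(n)$ is finite. In his bound, the exponent of $n$ grows like a power of $\log n$. For finite $p$-groups, Vaughan-Lee's theorem on breadth \cite{VL} gives $n^{O(\log n)}$ once the class sizes are bounded polynomially in $n$. We know of no better bound in the literature. The $p$-Dedekindian $p$-groups appear in a problem of Berkovich \cite[Problem 148]{Ber}; see \cite{HLMM,LZG} for these and related groups.

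In this paper the order of growth of $\log f(n)$ is determined.

\begin{thm}\label{main}
There are absolute constants $c,C>0$ such that, for all sufficiently large $n$,
$$n^{c\log\log\log n}\le f(n)\le n^{C\log\log\log n}.$$
\end{thm}

The essential case is that of finite $p$-groups. Put $L(x)=\log_2\log_2(x+4)$. All implied constants below are absolute; in particular, they do not depend on $p$.

\begin{thm}\label{main-p}
Let $p$ be a prime and $\lambda$ a positive integer.

{\rm (1)} Every finite $p^\lambda$-Dedekindian $p$-group $G$ satisfies $\log_p|G'|=O(\lambda L(\lambda))$.

{\rm (2)} If $L(\lambda)>9$, then there is a finite $p^\lambda$-Dedekindian $p$-group $G$ of class $2$ with $\log_p|G'|\ge\lambda(L(\lambda)-9)/32$.
\end{thm}

A second way to weaken Dedekind's condition is to impose it only on non-abelian subgroups. This leads to the metahamiltonian groups. An and Zhang \cite{AZ} showed that a finite metahamiltonian $p$-group has class at most $3$, and that its derived subgroup lies in each of its non-abelian subgroups. Fang and An \cite{FA} classified these groups. De Falco, de Giovanni, Musella and Sysak \cite{DGMS} studied finiteness conditions of Neumann's type on non-abelian subgroups. We say that $G$ is {\it $n$-metahamiltonian} if $|H^G:H|\le n$ for every non-abelian subgroup $H$. The results of An and Zhang have the following counterparts.

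\begin{thm}\label{main-meta}
{\rm (1)} If $G$ is an $n$-metahamiltonian group, finite or infinite, then $|G':G'\cap H|\le nf(n)$ for every non-abelian subgroup $H$.

{\rm (2)} If $G$ is a finite $p^\lambda$-metahamiltonian $p$-group and $\lambda\ge1$, then $G$ has a normal subgroup $N$ with $\log_p|N|=O(\lambda L(\lambda))$ such that $(G/N)'$ is cyclic and central in $G/N$.

Both bounds are best possible up to a constant factor in the exponent.
\end{thm}

Theorems \ref{main-p}, \ref{main} and \ref{main-meta} are proved in Sections 3, 4 and 5, respectively. The classification of finite simple groups is not used.

\section{Preliminaries}

We write $d(G)$ for the least number of generators of $G$, $c(G)$ for its class, and $G=G_1\ge G_2\ge\cdots$ for its lower central series. For $x\in G$, the subgroup $[x,G]=\la [x,g]\mid g\in G\ra$ is normal, and its order is at least the number of conjugates of $x$. For finite $p$-groups $Y\le X$, put
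$$\ell(X)=\log_p|X|,\qquad \ell(X:Y)=\log_p|X:Y|.$$
As usual, $\mho_k(X)=\la x^{p^k}\mid x\in X\ra$ and $\Omega_k(X)=\la x\in X\mid x^{p^k}=1\ra$. Standard facts used without comment can be found in \cite{Hup}.

If $X$ is a finite abelian $p$-group, written additively, put $r_m(X)=d(p^mX)$ for $m\ge0$. This is the number of cyclic factors of order greater than $p^m$ in a direct decomposition of $X$. The following elementary facts will be used throughout.

\begin{lem}\label{abelian}
Let $Y$ and $Z$ be subgroups of a finite abelian $p$-group $X$.

{\rm (1)} $\ell(X)=\sum_{m\ge0}r_m(X)$.

{\rm (2)} $r_m(Y)\le r_m(X)$ and $r_m(X/Y)\le r_m(X)$.

{\rm (3)} $r_m(Y+Z)\le r_m(Y)+r_m(Z)$ and $d(X)\le d(Y)+d(X/Y)$.
\end{lem}

\begin{lem}\label{A1}{\rm (See \cite[Theorem 2.2]{AZ} and \cite[Proposition 10.28]{Ber}.)}
A minimal non-abelian finite $p$-group $H$ satisfies $d(H)=2$, $|H'|=p$ and $\Phi(H)=Z(H)$. The minimal non-abelian subgroups of a non-abelian finite $p$-group generate the whole group.
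\end{lem}

\begin{lem}\label{powers}
Let $G$ be a finite $p$-group.

{\rm (1)} If $H\le G$ and $\ell(G:H)\le m$, then $g^{p^m}\in H$ for all $g\in G$.

{\rm (2)} If $N\unlhd G$ and $Z\le N\cap Z(G)$, then the exponent of $[N,G]$ divides $|N:Z|$.
\end{lem}
\begin{proof}
For (1), join $H$ to $G$ by a chain in which each term is normal of index $p$ in the next. For (2), the transfer $N\to Z$ is the map $g\mapsto g^{|N:Z|}$. It is a homomorphism which is constant on $G$-classes, so its kernel contains $[N,G]$.
\end{proof}

The next lemma is a group version of an argument that goes back to Flanders \cite{Fla} for spaces of matrices of bounded rank.

\begin{lem}\label{halving}
Let $X$ be a subgroup of a finite $p$-group $G$. Choose $v\in G$ so that $b=\ell(X:C_X(v))$ is as large as possible, and put $X_1=C_X(v)$ and $F=[X,v]^G$. Then, for every $y\in G$, the subgroup $\{x\in X_1\mid [x,y]\in F\}$ has index at most $p^{b/2}$ in $X_1$.
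\end{lem}
\begin{proof}
Let $D=\{x\in X\mid [x,y]\in F\}$. Since $X$ centralizes $v$ modulo $F$, both $C_X(y)$ and $C_X(vy)$ lie in $D$. Their intersection lies in $D\cap X_1$. Hence
\begin{align*}
2b&\ge \ell(X:C_X(y))+\ell(X:C_X(vy))\ge 2\ell(X:D)+\ell(D:D\cap X_1)\\
&=\ell(X:D)+b+\ell(X_1:D\cap X_1)\ge b+2\ell(X_1:D\cap X_1).\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{centre}
Suppose that every conjugacy class of a finite $p$-group $G$ has at most $p^b$ elements, and let $h\ge0$ be an integer with $2^h>b$. Then $G$ has a normal subgroup $F$, contained in a product of $h$ subgroups of the form $[v,G]$, such that $\ell(G/F:Z(G/F))\le 2b$. If $c(G)\le2$, then we may also require $\ell(F)\le 2b$.
\end{cor}
\begin{proof}
Apply Lemma \ref{halving} with $X=G$. Apply it again to the subgroup $X_1F/F$ of $G/F$, and continue for $h$ steps in all. The maximum $b_i$ which occurs after $i$ steps is an integer not exceeding $b/2^i$. Thus $b_h=0$, so the last subgroup is central in the last quotient. Its index is at most $p^{b_0+\cdots+b_{h-1}}\le p^{2b}$. At each step we factor out a subgroup of some $[v,G]$. If $c(G)\le2$, then $x\mapsto[x,v]$ is a homomorphism into the centre, and the subgroups factored out have orders $p^{b_0},\dots,p^{b_{h-1}}$.
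\end{proof}

Our examples are built from random alternating forms, a method which Ol'shanskii \cite{Ols} used to construct $p$-groups with small abelian subgroups.

\begin{lem}\label{forms}
Let $D\ge8$. There are alternating bilinear forms $\omega_1,\dots,\omega_{D^2}$ on $\F_p^D$ with the following property. For every subspace $U$ of even dimension $u\ge8$, the restrictions of $\omega_1,\dots,\omega_{u^2/4}$ to $U$ span a space of dimension greater than $u^2/4-D$.
\end{lem}
\begin{proof}
Choose the forms independently and uniformly at random. If the property fails for $U$, then there are $D$ linearly independent vectors in $\F_p^{u^2/4}$ such that the corresponding linear combinations of the forms vanish on $U\times U$. For given $U$ and given vectors, this has probability $p^{-Du(u-1)/2}$. There are at most $p^{Du}$ choices for $U$ and at most $p^{Du^2/4}$ choices for the vectors. So the probability of failure in dimension $u$ is at most $p^{-Du(u-6)/4}\le p^{-4D}$. The sum over $u$ is less than $1$.
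\end{proof}

\section{Properties of finite $n$-Dedekindian $p$-groups}

It is immediate from the definition that subgroups and quotients of an $n$-Dedekindian group are $n$-Dedekindian. Throughout this section $\lambda$ is a positive integer and
$$\kappa=18\lambda.$$

\begin{lem}\label{metacyclic}
Let $K=\la a,y\ra$ be a finite $n$-Dedekindian $p$-group with $\la a\ra\unlhd K$. Then $|K'|\le 2n$.
\end{lem}
\begin{proof}
We may assume that $K'\ne1$. Write $a^y=a^k$, so that $k\equiv1\pmod p$. If $p=2$ and $k\equiv3\pmod 4$, then $|\la y\ra\cap\la a\ra|\le|C_{\la a\ra}(y)|=2$. Since $K'\le\la a\ra\cap\la y\ra^K$, we get $|K'|\le2n$.

Now assume that $p$ is odd or $k\equiv1\pmod4$. Let $p^m=|K:\la a\ra|$, let $y^{p^m}=a^c$ with $c>0$, and let $p^w=\gcd(c,p^m)$. Put $z=y^{p^{m-w}}$ and $h=k^{p^{m-w}}$. Then
$$(za^i)^{p^w}=a^{c+is},\qquad\hbox{where } s=1+h+\cdots+h^{p^w-1}.$$
The exact power of $p$ dividing $s$ is $p^w$. Hence we can choose $i$ so that $u=za^i$ satisfies $u^{p^w}=1$, and we can take $i$ prime to $p$ if $w<m$. Since $u$ has order $p^w$ modulo $\la a\ra$, we have $\la u\ra\cap\la a\ra=1$. Moreover $K=\la u,a\ra$ if $w=m$, and $K=\la u,y\ra$ if $w<m$. In both cases $K'\le\la u\ra^K$ and $K'\cap\la u\ra=1$. Thus $|K'|\le n$.
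\end{proof}

\begin{thm}\label{beta}
Let $G$ be a finite $p^\lambda$-Dedekindian $p$-group. Then $\ell([x,G])\le5\lambda$ for all $x\in G$.
\end{thm}
\begin{proof}
Let $n=p^\lambda$, $N=\la x\ra^G$ and $X=\la x^n\ra$. By Lemma \ref{powers}(1), $X\le\mho_\lambda(N)\le\la x\ra$. Thus $X$ lies in a cyclic normal subgroup, and so $X\unlhd G$. The subgroups of $X$ form a chain. Hence $[X,G]=[X,y]$ for some $y\in G$, and Lemma \ref{metacyclic} gives $|[X,G]|\le2n$.

Pass to $G/[X,G]$. Here $X$ is central and $|N:X|\le n^2$. By Lemma \ref{powers}(2), $|[x,G]\cap\la x\ra|\le n^2$, and hence $|[x,G]|\le n^3$. In the original group we obtain $|[x,G]|\le 2n^4\le n^5$.
\end{proof}

\begin{thm}\label{mu}
Let $G$ be a finite $p^\lambda$-Dedekindian $p$-group. Then $\ell([A,G]:A')\le\kappa$ for every normal subgroup $A$.
\end{thm}
\begin{proof}
We may assume that $A'=1$. Write $A$ additively, let $A=\la e_1\ra\oplus\cdots\oplus\la e_r\ra$, and put $M=[A,G]$. For $S\subseteq\{1,\dots,r\}$, let $S^c$ be its complement, let $A_S=\sum_{i\in S}\la e_i\ra$, and let $\pi_S$ be the projection of $A$ onto $A_S$. Since $A_S^G=A_S+[A_S,G]$, we have
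\begin{equation}\label{cut}
\ell(\pi_{S^c}[A_S,G])\le\lambda .
\end{equation}

Fix $m\ge0$. Let $Q=p^mM/p^{m+1}M$, and let $Q_i$ be the image of $p^m[e_i,G]$ in $Q$. The $Q_i$ are $G$-invariant subspaces whose sum is $Q$. Starting with $I=\emptyset$, add indices to $I$ one at a time, for as long as some index raises the dimension of $Q_I=\sum_{i\in I}Q_i$ by at least $2$. When the process stops, put $k_m=\dim Q_I$ and $q_m=\dim Q/Q_I$. Then
$$k_m\ge2|I|,\qquad r_m(M)=k_m+q_m.$$
We bound $\sum_m q_m$ and $\sum_m k_m$ separately.

The image of each $Q_i$ in $Q/Q_I$ has dimension at most $1$. So there are $q_m$ indices $i$ for which these images are independent lines. For each such $i$, the elements $g\in G$ for which $p^m(e_i^g-e_i)$ maps to zero in $Q/Q_I$ form a proper subgroup of $G$. Hence the average of $r_m([A,g])$ over $g\in G$ is at least $q_m/2$. Summing over $m$ and using Theorem \ref{beta}, we get $\sum_mq_m\le10\lambda$.

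For $J\subseteq I$ and $J'\subseteq I^c$, put $X(J,J')=\pi_{J'}(p^m[A_J,G])$. The kernel of $\pi_{I^c}$ has $|I|$ generators, so
$$d(X(I,I^c))\ge k_m-|I|\ge k_m/2.$$
By Lemma \ref{abelian}, $d(X(I,I^c))$ is at most the sum of the four numbers $d(X(J_1,J_2))$ with $J_1\in\{J,I\setminus J\}$ and $J_2\in\{J',I^c\setminus J'\}$. Therefore the average of $d(X(J,J'))$ over all pairs $(J,J')$ is at least $k_m/8$. Now $S\mapsto(S\cap I,\,I^c\setminus S)$ is a bijection from the set of subsets $S$ to the set of these pairs, and $X(S\cap I,I^c\setminus S)$ is a section of $p^m\pi_{S^c}[A_S,G]$. So the average of $r_m(\pi_{S^c}[A_S,G])$ over $S$ is at least $k_m/8$. Summing over $m$ and using (\ref{cut}), we get $\sum_mk_m\le8\lambda$.

It follows that $\ell(M)=\sum_m(k_m+q_m)\le18\lambda$.
\end{proof}

\begin{lem}\label{harmonic}
Let $G$ be a finite $p^\lambda$-Dedekindian $p$-group. Then, for all $x_1,\dots,x_t\in G$,
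$$\ell([x_1,G]\cdots[x_t,G])\le2\kappa(1+\ln t).$$
\end{lem}
\begin{proof}
Let $a(t)$ be the maximum of the left side, with $a(0)=0$. It suffices to prove that $a(t)-a(t-1)\le2\kappa/t$. Choose $x_1,\dots,x_t$ attaining the maximum, and put
$$M_i=[x_i,G],\qquad M=\prod_iM_i,\qquad P_i=\prod_{j\ne i}M_j,\qquad D=\bigcap_iP_i.$$
The natural map from $M$ to the direct product of the groups $M/P_i$ sends $M_i$ onto the $i$th factor. So it is surjective, and
$$\ell(M:D)=\sum_i\ell(M:P_i)\ge t\,(a(t)-a(t-1)).$$

Let $N_i=\la x_i\ra^G$, $N=\prod_iN_i$ and $x=x_1\cdots x_t$. Then $[N,G]=M$, and $[N_i,N_j]\le M_i\cap M_j\le D$ for $i\ne j$. Modulo $D[x,G]$, the subgroup $N_i$ is centralized by $x$ and by all $x_j$ with $j\ne i$. Hence it is centralized by $x_i$, and so it is abelian. Thus $N'\le D[x,G]$. By Theorems \ref{beta} and \ref{mu},
$$\ell(M:D)\le\ell([N,G]:N')+\ell([x,G])\le2\kappa.$$
The result follows.
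\end{proof}

\begin{thm}\label{G3}
Let $G$ be a finite $p^\lambda$-Dedekindian $p$-group. Then $\ell(G_3)=O(\kappa L(\kappa))$.
\end{thm}
\begin{proof}
Let $h=1+\lfloor\log_2\kappa\rfloor$. Suppose that $K$ is a finite $p$-group whose classes have at most $p^b$ elements, where $1\le b\le\kappa$. We claim that $K$ has a normal subgroup $F$, contained in a product of $h+3$ subgroups $[x,K]$, such that the classes of $(K/F)/Z(K/F)$ have at most $p^{b/2}$ elements.

Let $F_0$ be given by Corollary \ref{centre}, and let $Z/F_0=Z(K/F_0)$. Then $\ell(K/Z)\le2b$. Starting from $K/Z$, repeatedly factor out the image of $[x,K]$, for any $x$ whose image still has more than $p^{b/2}$ conjugates. Each step divides the order by more than $p^{b/2}$, so there are at most three steps. Let $F$ be the product of $F_0$ and the subgroups $[x,K]$ which were used. Then $(K/F)/Z(K/F)$ is a quotient of $K/ZF$, and the claim follows.

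By Theorem \ref{beta}, the classes of $G$ have at most $p^\kappa$ elements. Applying the claim $h$ times, we find normal subgroups
$$1=Z_0\le F_1\le Z_1\le\cdots\le F_h\le Z_h$$
and a product $M$ of $h(h+3)$ subgroups $[x,G]$, such that $[Z_i,G]\le F_i\le Z_{i-1}M$ for all $i$. Since $\kappa/2^h<1$, the group $G/Z_h$ is abelian. Hence $G_{h+2}\le M$, and Lemma \ref{harmonic} gives
$$\ell(G_{h+2})\le2\kappa\bigl(1+\ln(h(h+3))\bigr).$$

Theorem \ref{mu} with $A=G_k$ gives $\ell(G_{k+1}:G_{2k})\le\kappa$. For $k=2^i+1$ this reads $\ell(G_{2^i+2}:G_{2^{i+1}+2})\le\kappa$. So $\ell(G_3:G_{h+2})\le\kappa\lceil\log_2h\rceil$. Adding the two estimates completes the proof.
\end{proof}

For groups of class $2$, we divide $G'$ into pieces and sort them into $O(L(\kappa))$ families. For each family we then construct a single subgroup $A$ such that $[A,G]/A'$ accounts for all the pieces in that family, up to a controlled error.

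\begin{thm}\label{class2}
Let $G$ be a finite $p^\lambda$-Dedekindian $p$-group with $c(G)\le2$. Then $\ell(G')\le2^{18}\kappa L(\kappa)$.
\end{thm}
\begin{proof}
Write $V=G/G'$ and $W=G'$ additively, and put $w=\ell(W)$. Commutation induces an alternating bilinear map $V\times V\to W$ with $[V,V]=W$. By Theorem \ref{mu},
\begin{equation}\label{loss}
\ell([U,V]:[U,U])\le\kappa\qquad\hbox{for all }U\le V.
\end{equation}

\medskip
{\it Step 1. A sequence of quotients.}
\medskip

Put $M_0=0$. For $i\ge1$, choose $x_i\in V$ so that $M_i=M_{i-1}+[x_i,V]$ is as large as possible, and let $b_i=\ell(M_i:M_{i-1})$. Then $\kappa\ge b_1\ge b_2\ge\cdots$ and $\sum_ib_i=w$. The classes of $G/M_i$ have at most $p^{b_i}$ elements.

Let $P=2^{12}$, and let $t_k=2^kP$ for $k\ge0$. By Corollary \ref{centre}, applied to $G/M_{t_k}$, there is a subgroup $F_k$ with $M_{t_k}\le F_k\le W$ such that
$$\ell(F_k:M_{t_k})\le2b_{t_k},\qquad \ell(V_k)\le2b_{t_k}.$$
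Here $V_k=V/R_k$ and $R_k=\{v\in V\mid[v,V]\le F_k\}$. Let $\varphi_k:W\to W/F_k$ be the natural map, and put $\delta(k,m)=r_m(V_k)$. Only finitely many of these numbers are non-zero.

For $v\in V$, the group $\varphi_k[v,V]$ is a quotient of $V_k$. Also $p^m\varphi_k(W)$ is generated by the elements $p^m\varphi_k[e,e']$, where $e$ and $e'$ run through the members of a basis of $V_k$ which have order greater than $p^m$. Hence
\begin{equation}\label{ranks}
r_m(\varphi_k[v,V])\le\delta(k,m),\qquad r_m(\varphi_k(W))\le\delta(k,m)^2.
\end{equation}
Since the $b_i$ are non-increasing, $\sum_kt_kb_{t_k}\le2w$. Therefore
\begin{equation}\label{mass}
\sum_{k,m}t_k\,\delta(k,m)\le4w.
\end{equation}
For the same reason $\sum_k2b_{t_k}\le4w/P\le w/4$. As $\ell(M_P)\le P\kappa$, we obtain
\begin{equation}\label{total}
\sum_{k,m}r_m(\varphi_k(M_{2t_k}))\ge\sum_k\bigl(\ell(M_{2t_k}:M_{t_k})-2b_{t_k}\bigr)\ge\frac{3w}4-P\kappa .
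\end{equation}

\medskip
{\it Step 2. The families.}
\medskip

Call a pair $(k,m)$ {\it large} if $\delta(k,m)\ge 2^{k+8}=t_k/16$. By (\ref{ranks}) and (\ref{mass}), the other pairs contribute at most $w/4$ to the left side of (\ref{total}).

For each $k$, divide the elements $x_i$ with $t_k<i\le2t_k$ into $P$ lists of length $2^k$. Let $X_{k,1},\dots,X_{k,P}$ be the subgroups generated by these lists. Then $\varphi_k(M_{2t_k})=\sum_j\varphi_k[X_{k,j},V]$. By Lemma \ref{abelian}(3), we can fix one value of $j$ such that the subgroups $X_k=X_{k,j}$ satisfy
$$\sum_{(k,m)\ {\rm large}}r_m(\varphi_k[X_k,V])\ge\frac w{2P}-\kappa.$$
Put $g(k,m)=r_m(\varphi_k[X_k,V])-2^{k-4}\delta(k,m)$. By (\ref{mass}),
\begin{equation}\label{gain}
\sum_{(k,m)\ {\rm large}}g(k,m)\ge\frac w{4P}-\kappa.
\end{equation}

For each large pair there is a unique $s\in\{2,4,8,\dots\}$ with
$$2^{k+4s}\le\delta(k,m)<2^{k+8s}.$$
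Since $\delta(k,m)\le2\kappa$, at most $L(\kappa)$ values of $s$ occur. Place two large pairs in the same {\it family} if they have the same $s$ and the same value of $\lfloor k/s\rfloor$ modulo $12$. There are at most $12L(\kappa)$ families. We shall show that each family $\mathcal C$ satisfies
\begin{equation}\label{family}
\sum_{(k,m)\in\mathcal C}g(k,m)\le\kappa.
\end{equation}
Together with (\ref{gain}), this gives $w\le4P\kappa(1+12L(\kappa))\le2^{18}\kappa L(\kappa)$, as required.

\medskip
{\it Step 3. A subgroup attached to a family.}
\medskip

Fix a family $\mathcal C$, with parameter $s$. Let $\mathcal K$ be the set of first coordinates of its members. For $k\in\mathcal K$, let $m_k$ be the least $m$ with $(k,m)\in\mathcal C$, and put
$$\psi_k=p^{m_k}\varphi_k,\qquad R_k^*=\{v\in V\mid p^{m_k}v\in R_k\}.$$
Then $\psi_k[R_k^*,V]=0$. Since $V/R_k^*\cong p^{m_k}V_k$, we have $d(V/R_k^*)<2^{k+8s}$.

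Let $U_k$ be the intersection of $X_k$ with all the subgroups $R_l^*$ for which $l\in\mathcal K$ and $\lfloor l/s\rfloor<\lfloor k/s\rfloor$. Every such $l$ is less than $k-11s$. Hence
$$d(X_k/U_k)\le\sum_{0\le l<k-11s}2^{l+8s}\le2^{k-3s}\le2^{k-6}.$$
So $X_k$ is generated by $U_k$ and at most $2^{k-6}$ further elements. By (\ref{ranks}),
\begin{equation}\label{lower}
r_m(\varphi_k[U_k,V])\ge r_m(\varphi_k[X_k,V])-2^{k-6}\delta(k,m).
\end{equation}

Let $U=\sum_{k\in\mathcal K}U_k$, and consider a pair $(k,m)\in\mathcal C$. The subgroups $U_l$ with $\lfloor l/s\rfloor>\lfloor k/s\rfloor$ lie in $R_k^*$, so they contribute nothing to $\psi_k[U,U]$. The remaining $U_l$ have $l<k+s$. Since $d(U_l)\le2^l$, their sum has fewer than $2^{k+s}$ generators. Therefore
\begin{equation}\label{upper}
d(\psi_k[U,U])\le2^{2k+2s-1}\le2^{k-2s-1}\delta(k,m)\le2^{k-5}\delta(k,m).
\end{equation}

\medskip
{\it Step 4. Proof of {\rm(\ref{family})}.}
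\medskip

For $k\in\mathcal K$, let $T_k$ be the intersection of the kernels of the $\psi_l$ with $l\in\mathcal K$ and $l>k$. For the largest $k$ this means $T_k=W$. Put
$$Y_k=\psi_k([U,V]\cap T_k),\qquad Q_k=\psi_k([U,U]\cap T_k).$$
If $T$ is the intersection of the kernels of all the $\psi_k$, then
$$\ell([U,V])=\ell([U,V]\cap T)+\sum_k\ell(Y_k),$$
and the same formula holds with $[U,U]$ and $Q_k$ in place of $[U,V]$ and $Y_k$. Subtracting and using (\ref{loss}), we get
\begin{equation}\label{sum}
\kappa\ge\sum_{k\in\mathcal K}\ \sum_{i\ge0}\bigl(r_i(Y_k)-r_i(Q_k)\bigr).
\end{equation}
Every term is non-negative, because $Q_k\le Y_k$.

For $l>k$ we have $[U_k,V]\le M_{2t_k}\le F_l$. Hence $[U_k,V]\le T_k$, and so $Y_k$ contains $p^{m_k}\varphi_k[U_k,V]$. Let $(k,m)\in\mathcal C$ and $i=m-m_k$. By (\ref{lower}) and (\ref{upper}),
$$r_i(Y_k)-r_i(Q_k)\ge r_m(\varphi_k[U_k,V])-d(\psi_k[U,U])\ge g(k,m).$$
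Keeping only these terms in (\ref{sum}) gives (\ref{family}).
\end{proof}

We now show that the factor $L(\kappa)$ is needed. In the groups below, $G'$ has small index in a direct sum of $K+1$ layers of comparable order and rapidly increasing exponent. For each subgroup $H$ there is one exceptional layer. The image of $[H,G]$ in the earlier layers is small, while the image of $H'$ in the later layers is almost everything.

\begin{thm}\label{example}
Let $p$ be a prime, let $K\ge5$ and $h\ge1$ be integers, and let $D=2^{2^{K+1}}$. Then there is a finite $p^{3hD^2}$-Dedekindian $p$-group $G$ of class $2$ with
$$\ell(G')\ge\frac{3K-13}{16}\,hD^2,\qquad\exp(G')\le p^{hD}.$$
\end{thm}
\begin{proof}
Let $s_j=2^{2^j}$, so that $s_{j+1}=s_j^2$ and $D=s_{K+1}$. For $0\le j\le K$ put
$$u_j=D/s_j,\qquad q_j=u_j^2/4,\qquad e_j=hs_{j+1},$$
and put $q_{K+1}=0$. Each $u_j$ is even and at least $8$. Moreover
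$$e_jq_j=hD^2/4,\qquad q_{j+1}\le q_j/4,\qquad e_K=hD.$$
Let
$$V=(\Z/p^{e_K}\Z)^D,\qquad W_j=(\Z/p^{e_j}\Z)^{q_j-q_{j+1}},\qquad W=W_0\oplus\cdots\oplus W_K.$$
We number the coordinates of $W_j$ by the integers $i$ with $q_{j+1}<i\le q_j$. We write $W_{<j}$, $W_{\ge j}$ and $W_{>j}$ for the corresponding partial sums.

Take the forms $\omega_i$ of Lemma \ref{forms}. Choose strictly upper triangular integer matrices $A_i$ such that $A_i-A_i^T$ represents $\omega_i$ modulo $p$. Let $\gamma:V\times V\to W$ be the bilinear map whose $i$th coordinate is $x^TA_iy$, reduced modulo $p^{e_j}$ when $q_{j+1}<i\le q_j$. Let $G$ be the set $V\times W$ with the multiplication
$$(x,w)(y,w')=(x+y,\ w+w'+\gamma(x,y)).$$
Then $W$ is central in $G$ and $G/W\cong V$. The commutator map is $[x,y]=\gamma(x,y)-\gamma(y,x)$, and its $i$th coordinate reduces to $\omega_i$ modulo $p$. We need the following fact.

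\medskip
$(*)$\quad If the image of $X\le V$ in $V/pV$ has dimension at least $u_j$, then the projection of $[X,X]$ to $W_{\ge j}$ has index at most $p^{hD^2}$.
\medskip

Indeed, the coordinates of $W_{\ge j}$ are those with $i\le q_j$. By Lemma \ref{forms}, the quotient of $W_{\ge j}$ by this projection has fewer than $D$ generators. Its exponent is at most $p^{hD}$, and $(*)$ follows.

Taking $X=V$ and $j=0$, we obtain
$$\ell(G')\ge\ell(W)-hD^2\ge(K+1)\cdot\frac34\cdot\frac{hD^2}4-hD^2=\frac{3K-13}{16}\,hD^2.$$

Now let $H\le G$, and let $U$ be its image in $V$. Then $H^G=H[U,V]$ and $H'=[U,U]$, so $\ell(H^G:H)\le\ell([U,V]:[U,U])$. There is a basis $v_1,\dots,v_D$ of $V$ such that $U=\sum_i\la p^{c_i}v_i\ra$, where $0\le c_i\le e_K$. Let $z_j$ be the number of $i$ with $c_i<e_j$. Let $J$ be the least $j<K$ with $z_j\ge u_{j+1}$, and let $J=K$ if there is no such $j$.

If $J>0$, then $z_{J-1}<u_J$. The group $W_{<J}$ has exponent $p^{e_{J-1}}$, so the projection of $[U,V]$ to $W_{<J}$ is generated by the images of the elements $[p^{c_i}v_i,v_l]$ with $c_i<e_{J-1}$. Its order is therefore at most $p^{u_JDe_{J-1}}=p^{hD^2}$. Since $\ell(W_J)\le hD^2/4$, we have, for every value of $J$,
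$$\ell([U,V])\le\tfrac54hD^2+\ell(W_{>J}).$$

If $J<K$, let $X=\la v_i\mid c_i<e_J\ra$. Then $(*)$ applies to $X$ with $j=J+1$. Also $p^{e_J}X\le U$, so $p^{2e_J}[X,X]\le[U,U]$. As $d(W_{>J})=q_{J+1}$, we get
$$\ell([U,U])\ge\ell(W_{>J})-hD^2-2e_Jq_{J+1}\ge\ell(W_{>J})-\tfrac98hD^2.$$
This also holds trivially for $J=K$. Hence $\ell(H^G:H)\le\frac{19}8hD^2<3hD^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-p}]
For (1), apply Theorem \ref{G3} to $G$ and Theorem \ref{class2} to $G/G_3$.

For (2), take the largest $K$ such that $D=2^{2^{K+1}}$ satisfies $3D^2\le\lambda$. Then $K+3>\log_2\log_2(\lambda/3)\ge L(\lambda)-1$, so $K>L(\lambda)-4>5$. Put $h=\lfloor\lambda/(3D^2)\rfloor$, so that $\lambda/6\le hD^2\le\lambda/3$. The group $G$ of Theorem \ref{example} is $p^\lambda$-Dedekindian, and
\begin{equation}\label{sharp}
\ell(G')\ge\frac{3K-13}{96}\,\lambda\ge\frac{L(\lambda)-9}{32}\,\lambda,\qquad\exp(G')\le p^{\lambda/3}.
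\end{equation}
This proves (2).
\end{proof}

\section{Properties of arbitrary $n$-Dedekindian groups}

For a set $\pi$ of primes and a finite group $G$, let $O^\pi(G)$ be the smallest normal subgroup whose quotient is a $\pi$-group. It is generated by the elements of $q$-power order, where $q$ runs through the primes outside $\pi$. Let $|G|_\pi$ be the $\pi$-part of $|G|$.

\begin{lem}\label{pi}
Let $G$ be a finite $n$-Dedekindian group. Then $|O^\pi(G)|_\pi\le n$ for every set $\pi$ of primes.
\end{lem}
\begin{proof}
We may assume that $K=O^\pi(G)\ne1$. Let $J$ be the intersection of the maximal normal subgroups of $K$. Then $K/J$ is a direct product of simple groups. None of them is a $\pi$-group, since $O^\pi(K)=K$. Choose in each factor an element whose order is a prime outside $\pi$. These elements generate an abelian $\pi'$-subgroup $B/J$ whose normal closure in $K/J$ is $K/J$.

Let $H\le B$ be minimal subject to $HJ=B$. Then $H\cap J\le\Phi(H)$. Hence $H/\Phi(H)$ is a $\pi'$-group, and so is $H$. Since $H^KJ=K$, no maximal normal subgroup of $K$ contains $H$. Thus $H^K=K$, and $|K|_\pi\le|K:H|\le n$.
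\end{proof}

\begin{thm}\label{residual}
Let $G$ be a finite $n$-Dedekindian group, and let $R$ be the smallest normal subgroup with $G/R$ nilpotent. Then $|R|\le n^4$.
\end{thm}
\begin{proof}
Let $\Pi$ be the set of prime divisors of $|G|$, and fix $p\in\Pi$. For $p\in\pi\subseteq\Pi$, put $\pi^*=(\Pi\setminus\pi)\cup\{p\}$. Then $O^\pi(G)O^{\pi^*}(G)=O^p(G)\ge R$, so
$$\log|O^\pi(G)|_p+\log|O^{\pi^*}(G)|_p\ge\log|R|_p.$$
The map $\pi\mapsto\pi^*$ permutes the subsets which contain $p$, and these are half of all the subsets of $\Pi$. Hence the prime $p$ contributes at least $\frac14\log|R|_p$ to the average of $\log|O^\pi(G)|_\pi$ over all $\pi\subseteq\Pi$. Summing over $p$ and using Lemma \ref{pi}, we get $\frac14\log|R|\le\log n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound follows from Theorem \ref{main-p}(2) with $p=2$ and $\lambda=\lfloor\log_2n\rfloor$.

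For the upper bound, let $G$ be $n$-Dedekindian. By Theorem \ref{Neumann}, $G'$ is finite. Choose a finitely generated subgroup $K$ with $K'=G'$. The centralizer of each generator has finite index in $K$, so $Z(K)$ has finite index and is finitely generated. Let $Z$ be a torsion-free subgroup of finite index in $Z(K)$. Then $K/Z$ is finite and $n$-Dedekindian, and $(K/Z)'\cong G'$. So we may assume that $G$ is finite.

Let $R$ be as in Theorem \ref{residual}. Write $G/R$ as the direct product of its Sylow subgroups $S_p$, and let $p^{\lambda_p}$ be the largest index of a subgroup of $S_p$ in its normal closure. By taking a direct product of subgroups, we see that $\prod_pp^{\lambda_p}\le n$. In particular $\lambda_p\le\log_2n$. If $\lambda_p=0$, then $|S_p'|\le2$ by Dedekind's theorem, and $S_p'=1$ unless $p=2$. If $\lambda_p\ge1$, then Theorem \ref{main-p}(1) applies. Hence, for an absolute constant $C_0$,
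$$|G'|\le|R|\prod_p|S_p'|\le2n^{4+C_0L(\log_2n)}.$$
This is the required bound.
\end{proof}

\section{Properties of $n$-metahamiltonian groups}

\begin{thm}\label{contain}
If $G$ is $n$-metahamiltonian, then $|G':G'\cap H|\le nf(n)$ for every non-abelian subgroup $H$. Conversely, if $|G':G'\cap H|\le n$ for every non-abelian subgroup $H$, then $G$ is $n$-metahamiltonian.
\end{thm}
\begin{proof}
Let $G$ be $n$-metahamiltonian and let $H$ be non-abelian. Every subgroup containing $H^G$ is non-abelian, so $G/H^G$ is $n$-Dedekindian. Hence $|G':G'\cap H^G|\le f(n)$. Also $|G'\cap H^G:G'\cap H|\le n$. The converse follows from $H^G\le HG'$.
\end{proof}

\begin{thm}\label{cyclic}
Let $G$ be a finite $p$-group and $m\ge0$ an integer. Suppose that $\ell(G':G'\cap H)\le m$ for every non-abelian subgroup $H$. Then $G$ has a normal subgroup $N$ with $\ell(N)\le10m+12$ such that $(G/N)'$ is cyclic and central in $G/N$.
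\end{thm}
\begin{proof}
We may assume that $W=G'\ne1$. Let $H$ be a minimal non-abelian subgroup. By Lemma \ref{A1}, a section of $H$ of exponent at most $p^k$ has order at most $p^{2k+1}$. Since $\ell(W:W\cap H)\le m$, we have
\begin{equation}\label{section}
\ell(E)\le m+2k+1\quad\hbox{for every section $E$ of $W$ with }\exp(E)\le p^k.
\end{equation}
By Lemma \ref{powers}(1), $\mho_m(W)\le H$. So $\mho_{m+1}(W)\le\Phi(H)=Z(H)$. This holds for every choice of $H$, and hence $\mho_{m+1}(W)\le Z(G)$ by Lemma \ref{A1}. By (\ref{section}), $\ell(W:\mho_{m+1}(W))\le3m+3$. Lemma \ref{powers}(2) now gives $\exp(G_3)\le p^{3m+3}$, and (\ref{section}) gives $\ell(G_3)\le7m+7$.

The hypothesis passes to quotients, so we now work in $G/G_3$ and assume that $c(G)=2$. By (\ref{section}), $\ell(\Omega_{m+2}(W))\le3m+5$. Since $W/\Omega_{m+2}(W)\cong\mho_{m+2}(W)$, it remains to prove that $\mho_{m+2}(W)$ is cyclic.

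Suppose not, and put $B=\mho_m(W)$. Then $B$ lies in every non-abelian subgroup, and $\mho_2(B)$ is not cyclic. As $B$ lies in a minimal non-abelian subgroup, it is generated by two elements together with one of order at most $p$. So $S=\Omega_1(\mho_1(B))$ has order at most $p^2$.

Let $x\notin Z(G)$ have order $p^a$. Choose $y$ such that $[x,y]$ has order $p$, and let $K=\la x,y\ra$. Then $B\le K$ and $K/\la x\ra K'$ is cyclic, so $B/(B\cap\la x\ra K')$ is cyclic. Since $\mho_2(B)$ is not cyclic, $B\cap\la x\ra K'$ has an element of order $p^3$. Its $p$th power has order $p^2$ and lies in $\la x\ra\cap\mho_1(B)$. Therefore
\begin{equation}\label{socle}
a\ge2,\qquad x^{p^{a-2}}\in Z(G),\qquad x^{p^{a-1}}\in S.
\end{equation}

Let $r=d(G/Z(G))$. Since $W$ is not cyclic, $r\ge3$. Choose $x_1,\dots,x_r$ generating $G$ modulo $Z(G)$, with the product of their orders $p^{a_1},\dots,p^{a_r}$ as small as possible. By (\ref{socle}) and $|S|\le p^2$, there is a relation
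$$\prod_{i\in I}x_i^{k_ip^{a_i-1}}=1,$$
where $I\ne\emptyset$ and each $k_i$ is prime to $p$. Choose $j\in I$ with $a=a_j$ least. Put $y_i=x_i^{k_ip^{a_i-a}}$ for $i\in I$, and let $z=\prod_{i\in I}y_i$. By (\ref{socle}), each $y_i^{p^{a-2}}$ is central, so $[y_i,y_l]^{p^{a-2}}=1$. Since $p^{a-2}$ divides $\binom{p^{a-1}}2$, we get
$$z^{p^{a-1}}=\prod_{i\in I}y_i^{p^{a-1}}=1.$$
Thus we may replace $x_j$ by $z$, which has smaller order. This contradicts the choice of the $x_i$.
\end{proof}

The cyclic factor in Theorem \ref{cyclic} cannot be omitted. The group $\la a,b\mid a^{p^{2k}}=b^{p^k}=1,\ a^b=a^{1+p^k}\ra$ has the central derived subgroup $\la a^{p^k}\ra$, of order $p^k$. Every non-abelian subgroup meets $\la a\ra$ in a non-central subgroup, and hence contains $\la a^{p^k}\ra$.

\begin{proof}[Proof of Theorem \ref{main-meta}]
Part (1) is contained in Theorem \ref{contain}. For (2), the proof of Theorem \ref{contain} together with Theorem \ref{main-p}(1) shows that Theorem \ref{cyclic} applies with $m=O(\lambda L(\lambda))$.

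For sharpness, let $G$ be a $p^\lambda$-Dedekindian $p$-group of class $2$ satisfying (\ref{sharp}). It is $p^\lambda$-metahamiltonian. If $H$ is generated by two non-commuting elements, then $d(G'\cap H)\le3$, so $\ell(G'\cap H)\le\lambda$. If $(G/N)'$ is cyclic, then $\ell(G':G'\cap N)\le\lambda$. Hence both $\ell(G':G'\cap H)$ and $\ell(N)$ are at least $\lambda(L(\lambda)-41)/32$.
\end{proof}

\end{document}
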